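\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\LL}{{\mathfrak l}}
\newcommand{\odd}{{\mathbf o}}
\newcommand{\kk}{{\mathbf k}}
\newcommand{\cc}{{\mathbf c}}
\newcommand{\SL}{{\rm SL}_2({\mathbb Z})}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem{cor}{Corollary}

\title{Totally odd zeta values of level $2$, double zeta values,
and the Hecke operator $T_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the motivic form of the Kaneko--Tsumura basis conjecture on totally odd
zeta values of level $2$ in depth at most $3$ and in every weight. We deduce the
conjectures of Kaneko and Tasaka on double zeta values of level $2$: the spanning
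statements for real numbers, and the independence statement for motivic ones.
We also show that period polynomials give exactly the equations which cut out the
ordinary motivic double zeta values inside those of level $2$.
\end{abstract}

\section{Introduction}

In \cite{kta}, M.~Kaneko and K.~Tasaka related modular forms on $\Gamma_0(2)$ to the numbers
\[
\zeta^{\odd\odd}(r,s)=\sum_{\substack{m>n>0\\ m,\,n:\ {\rm odd}}}\frac1{m^rn^s}
\qquad(r\ge2,\ s\ge1),
\]
following the work of Gangl, Kaneko and Zagier \cite{gkz} in level $1$. For even weight
$k=r+s$ they bounded the dimension of the span of the values with $r,s$ even, and they
conjectured the following.
\begin{enumerate}
\item[(a)] The values with $r,s$ odd, together with $\zeta(k)$, form a basis of the span of
all $\zeta^{\odd\odd}(r,s)$.
\item[(b)] Every ordinary double zeta value of weight $k$ is a combination of the
$\zeta^{\odd\odd}(r,s)$ with $r,s\ge2$.
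\item[(c)] The values with $r,s$ even are combinations of ordinary double zeta values.
\end{enumerate}
The analogues of $\zeta^{\odd\odd}$ in higher depth are Hoffman's $t$-values \cite{ho}.
Kaneko and Tsumura \cite[\S5]{kts} conjectured that the $t$-values whose entries are all
odd and at least $3$, multiplied by powers of $\pi^2$, form a basis of the space of all
multiple zeta values. Murakami \cite{mu} proved that $t$-values with entries at least $2$
are combinations of multiple zeta values, and found a different basis, with entries in
$\{2,3\}$. Statement (c) was proved by Charlton and Keilthy \cite{ck}.

Here we prove the Kaneko--Tsumura conjecture for motivic values in depth at most $3$, along
with its counterpart for Euler sums (Theorem~\ref{basis}). The basis theorems of Deligne
\cite{de}, Brown \cite{br} and Murakami rest on the $2$-adic invertibility of a matrix.
Ours is in general singular modulo $2$, and we use a maximum principle instead. From this
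we obtain (a) and (b), and the sharpness of the bound of Kaneko and Tasaka
(Theorem~\ref{double}). We then determine all combinations of the $\zeta^{\odd\odd}(r,s)$
with $r,s\ge2$ which are ordinary double zeta values (Theorem~\ref{criterion}); this
contains (c) as a special case.

We fall short of the full Kaneko--Tsumura conjecture: our estimate fails in depth $4$.
Moreover, all linear independence statements below concern motivic values. The spanning
statements hold unconditionally for real numbers.

\section{The totally odd zeta values of level $2$}

For an index $\kk=(k_1,\dots,k_d)$ of positive integers with $k_1\ge2$, put
\[
t(\kk)=\sum_{\substack{m_1>\dots>m_d>0\\ m_i:\ {\rm odd}}}
\frac1{m_1^{k_1}\cdots m_d^{k_d}},
\]
so that $t(r,s)=\zeta^{\odd\odd}(r,s)$. We call $d$ the depth and $k_1+\dots+k_d$ the
weight, and we say that $\kk$ is \emph{totally odd} if every $k_i$ is odd. The empty index
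counts as totally odd, with $t(\emptyset)=1$.

Let $I^\mm(0;a_1,\dots,a_n;1)$, with $a_i\in\{0,\pm1\}$, be the shuffle regularized motivic
iterated integral of the forms $dz/(z-a_i)$ along the segment from $0$ to $1$. These
elements span the graded $\Q$-algebra $\HH^{(2)}$ of motivic Euler sums. Those with all
$a_i\in\{0,1\}$ span the subalgebra $\HH^{(1)}$ of motivic multiple zeta values. A
subscript denotes the weight, and ${\rm per}:\HH^{(2)}\to\R$ is the period homomorphism.
For any nonempty index, including those with $k_1=1$, we set
\begin{equation}\label{tdef}
t^\mm(\kk)=\frac{(-1)^d}{2^d}\sum_{\eta_1,\dots,\eta_d=\pm1}\eta_d\,
I^\mm(0;\eta_d,0^{k_d-1},\dots,\eta_1,0^{k_1-1};1),
\end{equation}
where $0^n$ stands for $n$ zeros. Since
\[
\frac1{1-z^2}=-\frac12\sum_{\eta=\pm1}\frac{\eta}{z-\eta},\qquad
\frac z{1-z^2}=-\frac12\sum_{\eta=\pm1}\frac1{z-\eta},
\]
the period of $t^\mm(\kk)$ is $t(\kk)$ when $k_1\ge2$. As usual,
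$\zeta^\mm(\kk)=(-1)^dI^\mm(0;1,0^{k_d-1},\dots,1,0^{k_1-1};1)$.

We use the following known facts.

\medskip\noindent
{\bf (A)} (Deligne \cite{de}, Brown \cite{br}; see also \cite{gl}.) There is an isomorphism
of graded algebra comodules
\[
\HH^{(2)}\simeq\Q\langle f_1,f_3,f_5,\dots\rangle\otimes\Q[f_2],
\]
with the shuffle product and deconcatenation on words. It sends $\log^\mm2$ to $f_1$ and
$\zeta^\mm(p)$ to $f_p$ for $p=2,3,5,7,\dots$, and it identifies $\HH^{(1)}$ with
$\Q\langle f_3,f_5,\dots\rangle\otimes\Q[f_2]$. We fix such an isomorphism.

For odd $p$, let $\partial_p$ be the $\Q[f_2]$-linear map which removes an initial letter
$f_p$ and kills all other words. Let $C_d$ be the $\Q[f_2]$-span of the words of length at
most $d$. Equivalently, $C_d$ is the space killed by every product of $d+1$ of the
$\partial_p$.

\medskip\noindent
{\bf (B)} (Goncharov \cite{go}, Brown \cite{br}; see \cite{gl} for level $2$.) With $a_0=0$
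and $a_{n+1}=1$,
\begin{multline}\label{cut}
\partial_pI^\mm(a_0;a_1,\dots,a_n;a_{n+1})
=\sum_{j=0}^{n-p}\lambda_p\bigl(I^\LL(a_j;a_{j+1},\dots,a_{j+p};a_{j+p+1})\bigr)\\
\times I^\mm(a_0;a_1,\dots,a_j,a_{j+p+1},\dots,a_n;a_{n+1}).
\end{multline}
Here $I^\LL$ is the iterated integral modulo products and $\zeta^\mm(2)$, and $\lambda_p$
takes the coefficient of $f_p$. For a nonempty word $w$ and $a,b\in\{0,\pm1\}$ one has
\[
I^\LL(a;w;b)=I^\LL(0;w;b)-I^\LL(0;w;a),\qquad I^\LL(0;w;0)=0,\qquad I^\LL(a;0^p;b)=0.
\]
If $u+v=p-1$ and $\eta,b\in\{\pm1\}$, then
\begin{equation}\label{depthone}
\lambda_p\bigl(I^\LL(0;0^u,\eta,0^v;b)\bigr)=-(-1)^u\binom{p-1}u e_p(b\eta),
\end{equation}
where $e_p(1)=1$ and $e_p(-1)=2^{1-p}-1$ for $p\ge3$, while $e_1(1)=0$ and $e_1(-1)=-1$.

\medskip\noindent
{\bf (C)} (Murakami \cite{mu}.) If all $k_i\ge2$, then $t^\mm(\kk)\in\HH^{(1)}$.

\medskip
Let $F_d$ be the span of the integrals $I^\mm(0;w;1)$ in which $w$ has at most $d$ nonzero
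letters. Thus $F_0=\Q$, and we put $F_{-1}=0$. By (B) we have
$\partial_pF_d\subset F_{d-1}$, and hence $F_d\subset C_d$. Set
\[
\alpha_p=\frac{e_p(1)-e_p(-1)}2=1-2^{-p},\qquad
\beta_p=\frac{e_p(1)+e_p(-1)}2=\begin{cases}2^{-p}&(p\ge3),\\-1/2&(p=1),\end{cases}
\]
and
\[
b_p(r,s)=(-1)^{r-1}\binom{p-1}{r-1}-(-1)^{s-1}\binom{p-1}{s-1}.
\]
The next formula is the part of highest depth in Murakami's coaction formula. For $d=2$ the
same coefficients occur in the Fourier expansion of the double Eisenstein series
\cite[Theorem~2]{kta}. We include a proof.

\begin{prop}\label{der}
For every index $\kk$ of depth $d\ge1$ and every odd $p$, we have modulo $F_{d-2}$
\begin{multline}\label{dert}
\partial_pt^\mm(\kk)\equiv\alpha_p\,\delta_{p,k_d}\,t^\mm(k_1,\dots,k_{d-1})\\
+\beta_p\!\!\sum_{\substack{1\le i\le d-1\\ k_i+k_{i+1}>p}}\!\!b_p(k_i,k_{i+1})\,
t^\mm(k_1,\dots,k_{i-1},k_i+k_{i+1}-p,k_{i+2},\dots,k_d).
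\end{multline}
For $p\ge3$, the same formula holds for $\zeta^\mm$ with $\alpha_p$ and $\beta_p$ replaced
by $1$.
\end{prop}

\begin{proof}
Apply \eqref{cut} to \eqref{tdef}, and put $\eta_0=1$. Modulo $F_{d-2}$, only subwords
with exactly one nonzero letter contribute. Let $0^u,\eta_i,0^v$ be such a subword, and
let $a$ and $b$ be the letters just before and after it. Its contribution is that of
$I^\LL(0;0^u,\eta_i,0^v;b)-I^\LL(0;0^u,\eta_i,0^v;a)$. The minus sign in \eqref{depthone}
changes the factor $(-1)^d$ of \eqref{tdef} into $(-1)^{d-1}$.

If $i=d$, then $u=0$ and $a=0$, and $b\ne0$ means that $p=k_d$ and $b=\eta_{d-1}$. Since
\[
\frac12\sum_{\eta_d=\pm1}\eta_d\,e_p(\eta_{d-1}\eta_d)=\alpha_p\,\eta_{d-1},
\]
we get the first term of \eqref{dert}.

If $i<d$, then $u\le k_{i+1}-1$ and $v\le k_i-1$. So $p<k_i+k_{i+1}$, and removing the
subword replaces the two entries $k_i,k_{i+1}$ by $k_i+k_{i+1}-p$. We have $b\ne0$ exactly
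when $v=k_i-1$, and $a\ne0$ exactly when $u=k_{i+1}-1$. In both cases the average of
$e_p(\pm\eta_i)$ over $\eta_i$ is $\beta_p$. As $u\equiv v\pmod2$, formula
\eqref{depthone} gives the two terms of $b_p(k_i,k_{i+1})$.

For $\zeta^\mm$, all $\eta_i$ are $1$ and no average is taken.
\end{proof}

\begin{thm}\label{basis}
Let $d\le3$.

1) The elements $\zeta^\mm(2)^n\,t^\mm(\kk)$, where $n\ge0$ and $\kk$ is totally odd of
depth at most $d$, form a $\Q$-basis of $C_d$.

2) Those among them with all $k_i\ge3$ form a $\Q$-basis of $C_d\cap\HH^{(1)}$.
\end{thm}

\begin{proof}
Let $V_d$ be the $\Q$-vector space with basis the totally odd indices of depth $d$. We
regard its elements as finitely supported functions $a(\kk)$, and we extend $t^\mm$
linearly to $V_d$. If $\kk$ is totally odd, so is every index on the right of
\eqref{dert}. That formula therefore defines linear maps $\Delta_p:V_d\to V_{d-1}$ with
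\[
\partial_pt^\mm(a)\equiv t^\mm(\Delta_pa)\pmod{F_{d-2}}.
\]

\begin{lem}
Let $1\le d\le3$. If $a\in V_d$ satisfies $\Delta_pa=0$ for all odd $p$, then $a=0$.
\end{lem}

\begin{proof}
Let $\cc=(c_1,\dots,c_{d-1})$ be totally odd. For odd $r\le p$ put
\[
S_r=\sum_{i=1}^{d-1}\bigl(a(\dots,c_{i-1},r,c_i+p-r,c_{i+1},\dots)
-a(\dots,c_{i-1},c_i+p-r,r,c_{i+1},\dots)\bigr).
\]
By \eqref{dert}, the value of $\Delta_pa$ at $\cc$ is
\[
\alpha_p\,a(\cc,p)+\beta_p\sum_{\substack{1\le r\le p\\ r:\ {\rm odd}}}\binom{p-1}{r-1}S_r.
\]
The sum $S_p$ telescopes to $a(p,\cc)-a(\cc,p)$. Hence the hypothesis reads
\begin{align}
2a(\cc,1)&=a(1,\cc),\label{row1}\\
(2^p-2)\,a(\cc,p)&=-a(p,\cc)
-\sum_{\substack{1\le r\le p-2\\ r:\ {\rm odd}}}\binom{p-1}{r-1}S_r\qquad(p\ge3).
\label{rowp}
\end{align}
Let $M$ be the maximum of $|a|$, and choose $(\cc,p)$ with $|a(\cc,p)|=M$. If $p=1$, then
\eqref{row1} gives $2M\le M$. If $p\ge3$, the binomial coefficients in \eqref{rowp} add up
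to $2^{p-2}-1$, and $|S_r|\le2(d-1)M\le4M$. Therefore
\[
(2^p-2)M\le M+4(2^{p-2}-1)M=(2^p-3)M.
\]
In both cases $M=0$.
\end{proof}

Let $j\le3$ and $0\ne a\in V_j$. Applying the lemma $j$ times, we find odd $p_1,\dots,p_j$
such that $\Delta_{p_1}\cdots\Delta_{p_j}a$ is a nonzero element of $V_0=\Q$. Each
$\partial_p$ lowers the filtration $F$, so the error terms disappear on iteration, and
\[
\partial_{p_1}\cdots\partial_{p_j}t^\mm(a')=\Delta_{p_1}\cdots\Delta_{p_j}a'
\qquad\text{for all }a'\in V_j.
\]
The operator on the left is $\Q[\zeta^\mm(2)]$-linear and kills $F_{j-1}$.

Suppose that the elements in 1) satisfy a nontrivial relation. Let $j$ be the largest
depth occurring in it, and write the part of depth $j$ as
$\sum_n\zeta^\mm(2)^nt^\mm(a_n)$ with $a_n\in V_j$. Choose $p_1,\dots,p_j$ as above for one
nonzero $a_n$. Applying $\partial_{p_1}\cdots\partial_{p_j}$ to the relation, we obtain a
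nonzero polynomial which vanishes at $\zeta^\mm(2)$. This contradicts (A).

The elements in 1) are thus linearly independent, and they lie in $C_d$. By (A), their
number in each weight equals the dimension of $C_d$ in that weight. This proves 1). Those
with all $k_i\ge3$ lie in $\HH^{(1)}$ by (C), and the same count with the letters
$f_3,f_5,\dots$ proves 2).
\end{proof}

In odd weight there are no words of length $4$ in (A), so that $C_4=C_3$ there. Taking
periods, we obtain the following statement about real numbers.

\begin{cor}
Every multiple zeta value of weight $k$ and depth at most $3$ is a $\Q$-linear combination
of the numbers
\[
\pi^{2n}\,t(k_1,\dots,k_j)\qquad(j\le3,\quad k_i\ge3\ \text{odd},\quad 2n+k_1+\dots+k_j=k).
\]
If $k$ is odd, this also holds in depth $4$. The same assertions hold for $t$-values all
of whose entries are at least $2$.
\end{cor}

\noindent{\bf Remark.}
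Only the lemma restricts the depth. If it holds for all $d$, then so does
Theorem~\ref{basis}, and the motivic Kaneko--Tsumura conjecture follows. For large $p$,
however, our bound for the right side of \eqref{rowp} is about $(d-1)/2$ times the left
side, so the argument gives nothing for $d\ge4$.

\section{The double zeta values of level $2$ and modular forms}

\subsection{The conjectures of Kaneko and Tasaka}

From now on $k\ge4$ is even and $r+s=k$. We put
\[
\mathcal T_k=\langle t^\mm(r,s)\mid r,s\ge2\rangle_\Q,\qquad
\mathcal D_k=\langle\zeta^\mm(r,s)\mid r\ge2,\ s\ge1\rangle_\Q,
\]
and we write $S_k(N)$ for the space of cusp forms of weight $k$ on $\Gamma_0(N)$. Recall
that $\zeta^\mm(k)$ is a nonzero rational multiple of $f_2^{k/2}$. In depth $2$ and weight
$k$ the congruence \eqref{dert} is an equality, because $F_0=\Q$ has weight $0$ and
$p\ne k$.

\begin{thm}\label{double}
1) We have $\mathcal T_k=C_2\cap\HH^{(1)}_k$. In particular
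$\mathcal D_k\subset\mathcal T_k$.

2) The span of all $t^\mm(r,s)$ with $r\ge2$ and $s\ge1$ has dimension $k/2$. A basis
consists of $\zeta^\mm(k)$ and the $t^\mm(r,s)$ with $r\ge3$ and $s\ge1$ odd.

3) The span of the $t^\mm(r,s)$ with $r,s$ even has dimension exactly
$k/2-1-\dim S_k(2)$.
\end{thm}

\begin{proof}
We have $b_p(s,r)=-b_p(r,s)$. So for $r,s$ even, every $\partial_p$ kills
$t^\mm(r,s)+t^\mm(s,r)$. The period of this element is positive, and hence
\begin{equation}\label{sym}
t^\mm(r,s)+t^\mm(s,r)\in\Q^\times\zeta^\mm(k)\qquad(r,s\ \text{even}).
\end{equation}
Thus $\zeta^\mm(k)\in\mathcal T_k$. The same argument shows that
$\zeta^\mm(k)\in\mathcal D_k$.

By (C) we have $\mathcal T_k\subset C_2\cap\HH^{(1)}_k$. Since $k$ is even,
Theorem~\ref{basis} says that the latter space has a basis consisting of $\zeta^\mm(k)$
and the $t^\mm(r,s)$ with $r,s\ge3$ odd. These all lie in $\mathcal T_k$, which proves 1).
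The space in 2) is $\mathcal T_k+\Q\,t^\mm(k-1,1)$, and the listed elements are independent
by Theorem~\ref{basis}.

By \eqref{sym}, the space in 3) is spanned by $\zeta^\mm(k)$ and the $t^\mm(r,s)$ with
$r<s$ even. Consider a combination of these elements in which some $t^\mm(r,s)$ occurs.
Let $r_0$ be the least such $r$, with coefficient $a\ne0$, and take $p=r_0+1$. Every other
entry which occurs is at least $r_0+2$. So $\partial_p$ sends the combination to
$-2^{-p}r_0a\,t^\mm(k-p)$, which is not zero. The spanning elements are therefore
independent. Their number is $\lceil k/4\rceil$, and this is the asserted value because
$\dim S_k(2)=\lfloor k/4\rfloor-1$.
\end{proof}

\begin{cor}
For even $k\ge4$, the real numbers $\zeta^{\odd\odd}(r,k-r)$ with $2\le r\le k-1$ span the
same space as $\zeta(k)$ and the values with $r$ odd. This space has dimension at most
$k/2$. Moreover, every double zeta value of weight $k$ is a $\Q$-linear combination of the
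$\zeta^{\odd\odd}(r,k-r)$ with $2\le r\le k-2$.
\end{cor}

\subsection{Period polynomials and the Hecke operator $T_2$}

We now describe $\mathcal D_k$ inside $\mathcal T_k$. Let $W_k^+$ be the space of even
period polynomials for $\SL$. It consists of the homogeneous $f\in\Q[X,Y]$ of degree $k-2$
which are even in each variable and satisfy
\begin{equation}\label{period}
f(X,Y)=f(X,X-Y)-f(Y,X-Y).
\end{equation}
Such an $f$ is antisymmetric, so that
\[
W_k^+=\Q\,(X^{k-2}-Y^{k-2})\oplus W_k^{+,0},
\]
where $W_k^{+,0}$ consists of the elements divisible by $X^2Y^2$. By the theory of
Eichler, Shimura and Manin (see \cite{gkz,za}), we have $\dim W_k^{+,0}=\dim S_k(1)$, and
the Hecke operator $T_2$ acts on $W_k^+$ by
\[
(f|T_2)(X,Y)=f(2X,Y)+f(X,2Y)+f(2X,X-Y)+f(X-Y,2Y).
\]
(The usual formula has $X+Y$ in place of $X-Y$. The two agree because $f$ and $f|T_2$ are
even.)

For any polynomial $f$, let $f_{r,s}$ be its coefficient of $X^{r-1}Y^{s-1}$. Let $U_k$ be
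the space of homogeneous polynomials of degree $k-2$ which are even in each variable and
divisible by $X^2Y^2$. For $f\in U_k$ and $\xi\in\HH^{(2)}_k$ put
\[
\langle f,\xi\rangle=\sum_{\substack{p+q=k\\ p,\,q\ge3:\ {\rm odd}}}
f_{q,p}\,\partial_q\partial_p\xi\ \in\Q.
\]
By (A) and Theorem~\ref{double}, this gives a perfect pairing between $U_k$ and
$\mathcal T_k/\Q\,\zeta^\mm(k)$. The operator $T_2$ enters through the following identity.
A connection between $T_2$ and double zeta values of level $2$ was found earlier by Ma
\cite{ma}.

\begin{prop}\label{hecke}
For $f\in W_k^{+,0}$ we have
\[
\sum_{\substack{r+s=k\\ r,\,s\ge1}}\langle f,t^\mm(r,s)\rangle X^{r-1}Y^{s-1}
=2^{1-k}\,f\big|(2^{k-1}+1-T_2).
\]
\end{prop}

\begin{proof}
Let $p,q\ge3$ be odd with $p+q=k$. Proposition~\ref{der} gives
\[
2^k\,\partial_q\partial_pt^\mm(r,s)=(2^q-1)\bigl((2^p-1)\delta_{p,s}+b_p(r,s)\bigr),
\]
and the binomial theorem gives
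\begin{equation}\label{gen}
\sum_{r+s=k}b_p(r,s)X^{r-1}Y^{s-1}=(Y^{q-1}-X^{q-1})(X-Y)^{p-1}.
\end{equation}
So $2^k$ times the left side of the proposition equals
\begin{multline*}
(2^k+1)f(X,Y)-2f(2X,Y)-2f(X,2Y)\\
+2f(2Y,X-Y)-2f(2X,X-Y)-f(Y,X-Y)+f(X,X-Y).
\end{multline*}
By \eqref{period} the last two terms add up to $f(X,Y)$, and by antisymmetry
$f(2Y,X-Y)=-f(X-Y,2Y)$. The total is $(2^k+2)f-2f|T_2$.
\end{proof}

\begin{thm}\label{criterion}
Let $a_{r,s}$ $(r,s\ge2,\ r+s=k)$ be rational numbers. Then $\sum a_{r,s}\,t^\mm(r,s)$
belongs to $\mathcal D_k$ if and only if
\begin{equation}\label{orth}
\sum_{r,s}a_{r,s}\,f_{r,s}=0\qquad\text{for all }f\in W_k^{+,0}.
\end{equation}
Consequently $\dim\mathcal T_k/\mathcal D_k=\dim S_k(1)$.
\end{thm}

\begin{proof}
For $f\in U_k$, the level $1$ case of Proposition~\ref{der} and \eqref{gen} give
\[
\sum_{\substack{r+s=k\\ r,\,s\ge1}}\langle f,\zeta^\mm(r,s)\rangle X^{r-1}Y^{s-1}
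=f(X,Y)+f(Y,X-Y)-f(X,X-Y).
\]
The coefficients of $Y^{k-2}$ and $X^{k-2}$ on the right are $f(1,1)$ and $-f(1,1)$. Hence,
if the coefficients with $r\ge2$ vanish, then so does the whole polynomial. The annihilator
of $\mathcal D_k$ in $U_k$ is therefore $W_k^{+,0}$. Since $\zeta^\mm(k)\in\mathcal D_k$,
an element $\xi\in\mathcal T_k$ lies in $\mathcal D_k$ if and only if
$\langle f,\xi\rangle=0$ for all $f\in W_k^{+,0}$. This gives the codimension.

For $f\in W_k^{+,0}$, let $Hf$ be the component of $f|(2^{k-1}+1-T_2)$ in $W_k^{+,0}$.
Since only $r,s\ge2$ occur, Proposition~\ref{hecke} shows that
\[
\Bigl\langle f,\sum a_{r,s}\,t^\mm(r,s)\Bigr\rangle=2^{1-k}\sum a_{r,s}\,(Hf)_{r,s}.
\]
If $Hf=0$, then $f$ annihilates $\mathcal T_k$, and so $f=0$. Thus $H$ is an automorphism
of $W_k^{+,0}$, and the criterion follows.
\end{proof}

\begin{cor}
If \eqref{orth} holds, then the real number $\sum a_{r,s}\,\zeta^{\odd\odd}(r,s)$ is a
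$\Q$-linear combination of double zeta values of weight $k$.
\end{cor}

The values with $r,s$ even do not appear in \eqref{orth} at all, which recovers
statement (c).

For example, $W_{12}^{+,0}$ is spanned by $X^2Y^2(X^2-Y^2)^3$, and \eqref{orth} becomes
\[
a_{9,3}-3a_{7,5}+3a_{5,7}-a_{3,9}=0.
\]
So $3\zeta^{\odd\odd}(9,3)+\zeta^{\odd\odd}(7,5)$ is a combination of double zeta values,
whereas $t^\mm(9,3)\notin\mathcal D_{12}$. In this weight $H$ is multiplication by
$2^{11}+1-\tau(2)=3\cdot691$.

\end{document}
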